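# On light cone bounds for open Fermi gases in the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an interacting Fermi gas in $\mathbb R^d$ which exchanges particles with a Markov reservoir, at a rate growing like $|p|^m$ in the momentum. The interaction has no ultraviolet cutoff and, for $d=3$, may have a Coulomb singularity. For $m>d$ and arbitrarily weak damping, we prove a Lieb–Robinson bound in operator norm, with a linear light cone and exponential tails. It holds for all states and all particle numbers. For $m\le d$, we show that signals can cover any distance in any time.

## 1. Introduction

### 1.1. Open Fermi gases

Sigal and Wu [SW] proved that a Markov open quantum system on $L^2(\mathbb R^n)$ stays inside a light cone, up to an exponentially small probability. Their theorem covers $N$ semi-relativistic particles, with constants that depend on $N$. The many-body counterpart of such an estimate is the Lieb–Robinson bound [LR], which limits the speed of all signals, uniformly in the state and in the size of the system. In this paper we prove such a bound for interacting fermions in the continuum, and we determine how much dissipation it requires.

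Let $\mathcal F=\bigoplus_n\mathcal F_n$ be the fermionic Fock space over $\mathfrak h=L^2(\mathbb R^d)$, with vacuum $\Omega$, number operator $N$ and fields $a(f),a^*(f)$. With $p=-i\nabla$, the Hamiltonian is
$$
H=d\Gamma(\omega(p))+\mathcal V,\qquad \mathcal V=\sum_iU(x_i)+\sum_{i<j}V(x_i-x_j).
$$
Density operators evolve by the von Neumann–Lindblad equation
$$
\partial_t\rho=-i[H,\rho]+\sum_{j,\pm}\Big(W_j^\pm\rho\, (W_j^{\pm})^*-\tfrac12\{(W_j^{\pm})^*W_j^\pm,\rho\}\Big).\tag{1.1}
$$
The jump operators describe loss and gain of particles:
$$
W_j^-=(-1)^Na(\gamma_-^{1/2}e_j),\qquad W_j^+=(-1)^Na^*(\gamma_+^{1/2}e_j).
$$
Here $\{e_j\}$ is an orthonormal basis of Schwartz functions. The factor $(-1)^N$ has no effect on even states and observables. The rates are
$$
\gamma_+=\int_\Lambda|\varphi_z\rangle\langle\varphi_z|\,dz,\qquad \gamma_-=\gamma(p)-\gamma_+,\qquad\varphi_z=\varphi(\cdot-z).
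$$
Thus $\gamma(p)$ is the total damping rate, and particles with wave function $\varphi$ are injected in a bounded region $\Lambda$. We assume:

**(G)** $\varphi$ is a Schwartz function, possibly zero, and $|\hat\varphi|^2\le\gamma$, where $\hat\varphi(p)=\int e^{-ip\cdot x}\varphi(x)\,dx$.

This makes $\gamma_-\ge0$. As $\Lambda\uparrow\mathbb R^d$, the free gas relaxes to the momentum distribution $|\hat\varphi|^2/\gamma$, so the model describes a gas of positive density.

Equation (1.1) defines a semigroup $\beta_t$ of completely positive, trace preserving maps (Appendix A). We denote the dual semigroup by $\beta_t'$ and write $A_t=\beta'_t(A)$.

**Notation.** We use the $\ell^1$-norm $|x|$ on $\mathbb R^d$, and $d_{XY}$ is the corresponding distance between sets. We put $\langle p\rangle=(1+p^2)^{1/2}$, $\underline t=\min(t,1)$ and $Q_z=z+[0,1)^d$. The number of cubes $Q_z$, $z\in\mathbb Z^d$, which meet $X$ is $\#X$, and $\chi_X$ is the indicator function of $X$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Expectation in the state at time $t$ is $\langle\cdot\rangle_t$.

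The von Neumann algebra generated by the $a(f)$ with $f\in L^2(X)$ is $\mathfrak A_X$. An operator is *gauge invariant* if it commutes with $N$. The maps $\beta_t'$ preserve this property.

### 1.2. Light cone bound

A free particle evolves by $S_t=e^{-tk(p)}$, where $k=\frac12\gamma+i\omega$. We impose the following conditions, for some $\nu>0$.

**(AK)** The function $k$ extends analytically to the polystrip $\{\zeta\in\mathbb C^d:|\operatorname{Im}\zeta_j|<2\nu\ \forall j\}$. There, $|\partial^\alpha k(\zeta)|\le C(1+|\zeta|)^{m-|\alpha|}$ for $|\alpha|\le d$. Moreover, $\gamma(p)\ge\kappa\langle p\rangle^m-C$ for some $\kappa>0$, and $e^{\nu|x|}\varphi\in L^2$.

**(V)** $V$ is real, even and $C^d$ away from $0$. For some $0\le b<d/2$ and $g\ge0$,
$$
|\partial^\alpha V(x)|\le g\,|x|^{-b-|\alpha|}e^{-2\nu|x|},\qquad|\alpha|\le d.
$$
$U$ is real, lies in the closure of $L^\infty$ in the norm $\|U\|_*=\sup_z\|U\|_{L^2(Q_z)}$, and satisfies $\|U\|_*\le g$.

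Define the finite number
$$
v_0=-\min_{\eta\in\{\pm\nu\}^d}\ \inf_{p\in\mathbb R^d}\operatorname{Re}k(p+i\eta).
$$
The ratio $v_0/\nu$ is the analogue, for $S_t$, of the one-particle speed in [SW].

**Theorem 1.1.** *Assume (G), (AK) and (V) with $m>d$, and let $\mu\in(0,\nu)$. There are constants $C$, $c$ and $\theta<1$, independent of $\Lambda$, with the following property. Let $X,Y\subset\mathbb R^d$ be measurable, let $A\in\mathfrak A_Y$ be gauge invariant, and let $B\in\mathfrak A_X$. Then, for all $t>0$,*
$$
\|[\beta'_t(A),B]\|\le C\min(\#X,\#Y)\;\underline t^{-\theta}\,\|A\|\,\|B\|\;e^{-\mu(d_{XY}-ct)}.\tag{1.2}
$$
*If $A$ is a polynomial in fields with test functions in $C_c^\infty(Y)$, then $\underline t^{-\theta}\|A\|$ can be replaced by a constant depending on $A$. Any given $c>v_0/\mu$ is admissible when $g$ is small enough.*

The estimate is in the operator norm on all of $\mathcal F$, so it involves no assumption on density or energy. The interaction may have either sign and any strength, and $\kappa$ may be arbitrarily small.

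The conditions allow $\omega=p^2$ (if $m\ge2$) and $\omega=\sqrt{p^2+M^2}$ with $M>0$. They allow $\gamma=\kappa\langle p\rangle^m$. For $d\le3$ they also allow $\gamma=\kappa(p^2-E_F)^2+\gamma_0$, which has the form of a Fermi liquid decay rate. For $d=3$, $V$ may be a screened Coulomb (Yukawa) potential, and $U$ the potential of a crystal of screened point nuclei.

Let $\mathfrak A^0$ be the gauge invariant part of the CAR $C^*$-algebra over $\mathfrak h$.

**Theorem 1.2.** *Assume the hypotheses of Theorem 1.1.*

*(a) For $A\in\mathfrak A^0$, the operators $\beta'_t(A)$ converge in norm as $\Lambda\uparrow\mathbb R^d$. The limits form a strongly continuous semigroup $\beta_t^\infty$ of unital completely positive maps on $\mathfrak A^0$, which has a stationary state $\varrho_\infty$.*

*(b) If $\inf\gamma>0$ and $g$ is small enough, then $\varrho_\infty$ is unique. Moreover, there are $C,\epsilon>0$ such that, for every state $\varrho$ on $\mathfrak A^0$,*
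$$
|\varrho(\beta_t^\infty(A))-\varrho_\infty(A)|\le C\,\#Y\,e^{-\epsilon t}\|A\|,\qquad A\in\mathfrak A^0\cap\mathfrak A_Y .
$$

The condition $m>d$ cannot be relaxed, however smooth and weak the interaction is.

**Theorem 1.3.** *Let $\gamma=\kappa\langle p\rangle^m$ with $\kappa>0$ and $0<m\le d$. Let $\omega\in C^1$ satisfy $|\nabla\omega|\le C\langle p\rangle^{m-\delta}$ for some $\delta>0$. Let $U=0$ and $\varphi=0$, and let $V\in C_c^\infty$ be real, even and not identically zero. There is a ball $Y$ for which the projection $A=\mathbf 1(d\Gamma(\chi_Y)\ge1)$ satisfies, for all $t>0$ and $R>0$,*
$$
\sup_{X,B}\|[\beta'_t(A),B]\|\ge\|\chi_YS_t\chi_Y\|^2 .
$$
*The supremum is over translates $X$ of $Y$ with $d_{XY}\ge R$ and even unitaries $B\in\mathfrak A_X$.*

The right side does not depend on $R$ and tends to $1$ as $t\downarrow0$. Thus, for $\gamma=\kappa\langle p\rangle^m$ and any nonzero real even $V\in C_c^\infty$, *the bound (1.2) holds if and only if $m>d$*. This dichotomy applies to the semi-relativistic dispersion law for all $d\geq 1$ and $m>0$, and to $\omega=p^2$ for $d\ge2$ and $m>1$.

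### 1.3. Comparison with earlier results and outline of the approach

Light cones for the position of a continuum open system were obtained in [BFL] with power tails and in [SW] with exponential tails. Lieb–Robinson bounds for bounded Lindblad generators on lattices are proved in [P, NVZ].

For interacting continuum fermions, norm bounds or $C^*$-dynamics have been obtained by regularizing the interaction in the ultraviolet [NT, GNRS, HLS], or by defining it through a localized frame [BD]. Without a cutoff, Lemm, Lu and Singh [LLS] treat the closed gas in $d=1$ with smooth, nonnegative, finite range $V$. Their bound holds in states with controlled local moments and has the form $e^{c_jt}d_{XY}^{-j}$, so its cone grows exponentially.

Siebert [Si] proved that the closed dynamics is not norm continuous on $\mathfrak A^0$ and does not preserve this algebra, as anticipated in [BR, Section 6.3]. He uses a dense cluster to imprint a phase on another particle. Lemma 5.2 below is a damped version of that mechanism, which we iterate to transmit a signal.

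The closest result in spirit is due to Lemm and Möbus [LM]. They obtain an almost linear cone in operator norm for the Bose–Hubbard model with $\ell$-photon loss, $\ell>2$. The principle that dissipation can give a state independent density bound, integrable at $t=0$, appears in their work. In our setting the loss is linear, and the density bound comes from the Pauli principle.

To our knowledge, Theorem 1.1 is the first state independent Lieb–Robinson bound for a continuum gas with an unregularized pair potential. It does not cover the closed gas or the unscreened Coulomb tail, and our speed $c$ is not uniform as $\kappa\downarrow0$.

We apply the analytic deformation of [SW] to the variable $x$ in the commutator $[a_x,A_t]$. Under the free dynamics, this commutator evolves as a one-particle wave function. Such intertwining relations appear in [CM] and are used for perturbations of lattice systems in [BDPP]. Commutators with single fields are also the basic objects in [GNRS]. The interaction multiplies $[a_x,A_t]$ by an unbounded local density. We place this density next to the *interacting* evolution over a time $\tau$, which reduces it to $O(\tau^{-d/m})$ in every state. For $m>d$ this gives a closed linear Volterra inequality. No truncation error enters, and so the cone is linear.

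Section 2 derives Theorem 1.1 from three propositions, which are proved in Section 3. Theorems 1.2 and 1.3 are proved in Sections 4 and 5. Appendix A constructs the dynamics.

## 2. Proof of Theorem 1.1 given Propositions 2.1–2.3

Define $\mathbf a:\mathcal F_n\to L^2(\mathbb R^d;\mathcal F_{n-1})$ by $(\mathbf a\psi)(x)=a_x\psi$, where $a(f)=\int\bar f(x)a_x\,dx$. Operators on $\mathfrak h$ act on the variable $x$, and $H^r$ denotes the Sobolev space in $x$ with values in a Hilbert space. We have $d\Gamma(T)=\mathbf a^*T\mathbf a$. Since $\|T^*\mathbf a\psi\|^2=\sum_j\|a(Te_j)\psi\|^2$ and $\|a(f)\|=\|f\|$,
$$
\|\mathbf a^*T\|\le\|T\|_2 .\tag{2.1}
$$
This is the form in which we use the Pauli principle. Recall also that $\|f(x)F(p)\|_2=(2\pi)^{-d/2}\|f\|_{L^2}\|F\|_{L^2}$.

For a bounded gauge invariant operator $C$, put
$$
DC=\mathbf aC-C\mathbf a,\qquad\text{that is,}\quad D_xC=[a_x,C].
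$$
Let $\Phi_x=d\Gamma(V(x-\cdot))$. Then $[a_x,\mathcal V]=(\Phi_x+U(x))a_x$.

By Kraus' theorem, $\beta_\tau'(C)=J_\tau^*(C\otimes1)J_\tau$ for an isometry $J_\tau:\mathcal F\to\mathcal F\otimes\ell^2$. We omit "$\otimes1$". By (2.5) below, this formula also defines $\beta'_\tau(C)$ on each $\mathcal F_n$ when $C$ is bounded relative to a power of $N$.

**Proposition 2.1.** *Let $U,V$ be bounded, let $A$ be bounded and gauge invariant, and let $f\in\mathfrak h$. Then, weakly on each $\mathcal F_n$,*
$$
[a(f),A_t]=\beta'_t([a(S_tf),A])+i\int_0^t\beta'_\tau\big(\big[[a(S_\tau f),\mathcal V],A_{t-\tau}\big]\big)\,d\tau.\tag{2.2}
$$

For $z\in\mathbb R^d$ and $0<\lambda\le1$, let
$$
u_{\lambda,z}(x)=\prod_{j=1}^d\big(1+i(x_j-z_j)/\lambda\big)^{-1},\qquad N_{\lambda,z}=d\Gamma(|u_{\lambda,z}|^2).
$$

**Proposition 2.2.** *The following bounds hold for every initial state, with constants independent of that state and of $U,V,\Lambda,z,\lambda$:*
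$$
\langle N_{\lambda,z}^2\rangle_\tau^{1/2}\le C(1+\lambda^d\tau^{-d/m})\qquad(\tau>0),\tag{2.3}
$$
$$
\int_{\tau_0}^{\tau_0+\lambda^m}\big\langle d\Gamma(\bar u_{\lambda,z}\langle\lambda p\rangle^mu_{\lambda,z})\big\rangle_\tau\,d\tau\le C\lambda^m\qquad(\tau_0\ge\lambda^m).\tag{2.4}
$$
*If the initial state has at most $n$ particles, then, for all $j\in\mathbb N$,*
$$
\langle N^j\rangle_\tau\le C_j(1+n+\tau\operatorname{Tr}\gamma_+)^j.\tag{2.5}
$$

Fix $\sigma$ with $d/2<\sigma<\min(d-b,\,m-d/2)$. Put
$$
\theta_r=\frac{r+d/2}{m},\qquad\theta=\theta_\sigma,\qquad w_z(x)=\prod_{j=1}^d\frac1{\cosh\nu(x_j-z_j)}.
$$
Then $2\theta_0=d/m<\theta<1$, and $w_z(x)$ is comparable to $e^{-\nu|x-z|}$.

**Proposition 2.3.** *Let $C$ be bounded, self-adjoint and gauge invariant, and let $P$ be an orthogonal projection on $\mathfrak h$. The von Neumann algebra generated by the $a(f)$ with $Pf=0$ contains a gauge invariant operator $E_PC$ such that*
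$$
\|C-E_PC\|\le2\sum_{z\in\mathbb Z^d}\|P\chi_{Q_z}w_z^{-1}\langle p\rangle^{-\sigma}\|_2\;\|w_zDC\|_{\mathcal F\to H^\sigma}.\tag{2.6}
$$

We first deform the one-particle evolution.

**Lemma 2.4.** *There are operators $T_{z,\tau}$ with $w_zS_\tau^*=T_{z,\tau}w_z$. For $0\le r'\le r\le d$, $j\in\{0,1\}$ and $f\in L^2$, they satisfy*
$$
\|\partial_\tau^jT_{z,\tau}\|_{H^{r'}\to H^r}\lesssim\underline\tau^{-j-(r-r')/m}e^{v_0\tau},\qquad
\|\langle p\rangle^rT_{z,\tau}f(x)\|_2\lesssim\underline\tau^{-\theta_r}e^{v_0\tau}\|f\|_{L^2}.\tag{2.7}
$$

*Proof.* We have $w_z^{-1}=2^{-d}\sum_\eta e^{\eta\cdot(x-z)}$, where $\eta$ runs over $\{\pm\nu\}^d$. Shifting the contour in momentum space gives the identity on $C_c^\infty$, with
$$
T_{z,\tau}=2^{-d}\sum_\eta w_z(x)e^{\eta\cdot(x-z)}\exp\big(-\tau\,\overline{k(p+i\eta)}\big).
$$
The functions $w_ze^{\eta\cdot(x-z)}$ are bounded together with all their derivatives. By (AK),
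$$
\operatorname{Re}k(p+i\eta)\ge\max\big(-v_0,\ \tfrac\kappa4\langle p\rangle^m-C\big).
$$
These facts give (2.7), and the identity extends by density. $\square$

The main estimate is the following.

**Proposition 2.5.** *For $\mu\in(0,\nu)$ there are $v>v_0$ and $C$ such that, for all gauge invariant $A\in\mathfrak A_Y$, all $z\in\mathbb R^d$, $t>0$ and $r\in\{0,\sigma\}$,*
$$
\|w_zDA_t\|_{\mathcal F\to H^r}\le C\,\underline t^{-\theta_r}e^{vt-\mu\operatorname{dist}(z,Y)}\|A\|.\tag{2.8}
$$
*Any given $v>v_0$ is admissible if $g$ is small enough.*

*Proof.* We may assume $A=A^*$ and $\|A\|=1$. We may also assume that $U$ and $V$ are bounded, provided that the constants depend on them only through (V). Indeed, under the approximation of Appendix A, $A_t$ converges weakly. Hence so does $DA_t\psi$ for $\psi\in\mathcal F_n$, and the $H^r$ norm is weakly lower semicontinuous.

Let $\psi\in\mathcal F_n$ be a unit vector. Write $\psi_\tau=J_\tau\psi$ and $s=t-\tau$. Proposition 2.1, Lemma 2.4 and the Leibniz rule give
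$$
w_zDA_t\psi=\Theta+i\int_0^tT_{z,\tau}\,w_zJ_\tau^*\Big([\Phi_x,A_s]a_x+U(x)D_xA_s+\Phi_xD_xA_s\Big)\psi_\tau\,d\tau.\tag{2.9}
$$
Here $\Theta$ is determined by $\int\bar f(x)\Theta(x)\,dx=\beta_t'([a(S_tw_zf),A])\psi$.

*Step 1: the initial term and an a priori bound.* Since $A$ is even, $[a(f),A]=[a(\chi_Yf),A]$. Summing over an orthonormal basis and using (2.7), we get
$$
\|\Theta\|_{H^r}\le2\|\langle p\rangle^rT_{z,t}w_z\chi_Y\|_2\lesssim\underline t^{-\theta_r}e^{v_0t-\mu\operatorname{dist}(z,Y)}.\tag{2.10}
$$

Fix $v>v_0$, $t_1<\infty$ and $\delta\in(0,1]$ with $\delta\operatorname{Tr}\gamma_+\le1$. Put
$$
h(z)=\max(e^{-\mu\operatorname{dist}(z,Y)},\delta),\qquad R=(1+\delta N)^2.
$$
Then $h(x)\le e^{\mu|x-z|}h(z)$. By (2.5),
$$
\|R^j\psi_\tau\|\lesssim(1+\tau)^{2j}(1+\delta n)^{2j},\qquad j=1,2.\tag{2.11}
$$
Let $M$ be the least constant such that
$$
\|w_zDA_t\Psi\|_{H^r}\le M\,h(z)\,e^{vt}\,\underline t^{-\theta_r}\|R\Psi\|\tag{2.12}
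$$
for all $z$, all $t\in(0,t_1]$, $r\in\{0,\sigma\}$ and $\Psi\in\mathcal D(R)$. Different sectors $\mathcal F_n$ have orthogonal images, so it suffices to test (2.12) on each sector. The inequality extends to $\mathcal F\otimes\ell^2$.

The constant $M$ is finite. Indeed, the bracket in (2.9), applied to $\psi_\tau$, has $L^2$ norm at most $C(\|U\|_\infty+\|V\|_\infty)\|(1+N)^{3/2}\psi_\tau\|$. Also $h\ge\delta$, and $\tau^{-\sigma/m}$ is integrable at $0$.

We now bound $M$. From here on, implicit constants are independent of $g,v,t_1,\delta,n,z,Y,\Lambda$ and of $\|U\|_\infty,\|V\|_\infty$. Set
$$
\Upsilon=M\,h(z)(1+\delta n)^2,\qquad e_v(\tau)=(1+\tau)^2e^{-(v-v_0)\tau}.
$$
By (2.11) and (2.12),
$$
\|w_zDA_s\psi_\tau\|_{H^r}\lesssim\Upsilon(1+\tau)^2e^{vs}\,\underline s^{-\theta_r}.\tag{2.13}
$$

*Step 2: the first two terms of the integrand.* With $V_x=V(x-\cdot)$, we have
$$
[\Phi_x,A_s]=\mathbf a^*V_xDA_s-(\mathbf a^*V_xDA_s)^*.
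$$
By (V), $\|V_xw_x^{-1}\langle p\rangle^{-\sigma}\|_2\lesssim g$. Applying (2.1) and (2.12) in each sector, we find
$$
\|[\Phi_x,A_s]\Psi\|\lesssim gMh(x)e^{vs}\underline s^{-\theta}\|R\Psi\|.
$$
Therefore
$$
\int w_z(x)^2\|[\Phi_x,A_s]a_x\psi_\tau\|^2dx\lesssim\big(gMh(z)e^{vs}\underline s^{-\theta}\big)^2\int e^{-2(\nu-\mu)|x-z|}\|a_xR\psi_\tau\|^2dx.
$$
By (2.3) and (2.11), the last integral is bounded by a constant times
$$
\langle R^2\psi_\tau,N_{1,z}\psi_\tau\rangle\lesssim(1+\tau)^4(1+\delta n)^4\,\underline\tau^{-d/m}.
$$
For the term with $U$, we use (2.13) and the inequality
$$
\|UF\|_{L^2}\lesssim\|U\|_*\|F\|_{H^\sigma}.\tag{2.14}
$$
It holds for every $\sigma>d/2$, by the Sobolev embedding on unit cubes. By (2.7), the two terms together contribute to the $H^r$ norm of (2.9) at most
$$
Cg\Upsilon e^{vt}\int_0^te_v(\tau)\,\underline\tau^{-\theta_r}\underline s^{-\theta}\,d\tau.\tag{2.15}
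$$

*Step 3: the regular part of the third term.* Divide $(0,\infty)$ into the intervals $I=[2^{-j},2^{1-j})$ and $I=[j,j+1)$, $j\ge1$. Let $\tau_I$ be the left endpoint of $I$ and let $\ell=|I|^{1/m}$. Then $\tau_I\ge\ell^m$, and $\underline\tau$ is comparable to $\ell^m$ on $I$.

Take a smooth cutoff $\chi$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $\tau\in I$, write
$$
V=V^I+\sum_\lambda V^\lambda,\qquad V^I=\chi(\cdot/\ell)V.
$$
Here $\lambda$ runs over the numbers $2^j\ell\le1$, $j\ge0$, and $V^\lambda=(\chi(\cdot/2\lambda)-\chi(\cdot/\lambda))V$. For the largest $\lambda$ we take instead $V^\lambda=(1-\chi(\cdot/\lambda))V$. By (V),
$$
|\partial^\alpha V^\lambda|\lesssim g\lambda^{-b-|\alpha|}|u_{\lambda,0}|^2,\qquad|\alpha|\le d.
$$

Since (2.3) holds for all states, it says that $\|N_{\lambda,x}J_\tau\|\lesssim\lambda^d\ell^{-d}$. Hence $J_\tau^*d\Gamma(V^\lambda(x-\cdot))$ extends to a bounded operator, and
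$$
\big\|\partial_x^\alpha J_\tau^*d\Gamma(V^\lambda(x-\cdot))\big\|\lesssim g\lambda^{d-b-|\alpha|}\ell^{-d}.
$$
Multiplication by this operator valued function of $x$ has norm $\lesssim g\lambda^{d-b-r}\ell^{-d}$ on $H^r$. For $r=0$ and $r=d$ this follows from the Leibniz rule, and for intermediate $r$ by interpolation. The sum over $\lambda$ is bounded because $\sigma<d-b$. By (2.7) and (2.13), the potentials $V^\lambda$ contribute at most
$$
Cg\Upsilon e^{vt}\int_0^te_v(\tau)\,\underline\tau^{-d/m}\underline s^{-\theta_r}\,d\tau.\tag{2.16}
$$

*Step 4: the singular part.* Let $\Phi^I_x=d\Gamma(V^I(x-\cdot))$. Since $b<d/2$,
$$
\|V^Iu_{\ell,0}^{-1}\langle\ell p\rangle^{-m/2}\|_2\lesssim g\ell^{-b}.
$$
By (2.1), $\|\Phi_x^I\Psi\|\lesssim g\ell^{-b}\|\langle\ell p\rangle^{m/2}u_{\ell,x}\mathbf a\Psi\|$. Then (2.4) gives
$$
\int_I\|\Phi_x^IJ_\tau\xi\|^2d\tau\lesssim g^2\ell^{-2b}|I|\,\|\xi\|^2\qquad(\xi\in\mathcal F,\ x\in\mathbb R^d).\tag{2.17}
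$$

Let $Z_I$ be the contribution of $V^I$ and of $\tau\in I\cap(0,t)$ to (2.9). Take a unit vector $\Xi\in L^2(\mathbb R^d;\mathcal F)$ and put $\Xi_\tau=(\langle p\rangle^rT_{z,\tau})^*\Xi$. By (2.7),
$$
\|\Xi_{\tau_I}\|+\int_I\|\partial_{\tau'}\Xi_{\tau'}\|\,d\tau'\lesssim\ell^{-r}e^{v_0\tau_I}.
$$
Write $\Xi_\tau=\Xi_{\tau_I}+\int_{\tau_I}^\tau\partial_{\tau'}\Xi_{\tau'}\,d\tau'$. Apply (2.17) to the vectors $\Xi_{\tau_I}(x)$ and $\partial_{\tau'}\Xi_{\tau'}(x)$, which do not depend on $\tau$. Minkowski's inequality yields
$$
\Big(\int_I\int\|\Phi^I_xJ_\tau\Xi_\tau(x)\|^2\,dx\,d\tau\Big)^{1/2}\lesssim g\ell^{-b-r}|I|^{1/2}e^{v_0\tau_I}.\tag{2.18}
$$
Next,
$$
\int_{I\cap(0,t)}\underline s^{-2\theta_0}d\tau\lesssim|I|\,\underline t^{-2\theta_0}.\tag{2.19}
$$
Indeed, if $|I|\le\underline t/4$, then $\underline s\ge\underline t/2$ on $I$. Otherwise we bound the integral by $C|I|^{1-2\theta_0}$.

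Now
$$
\langle\Xi,\langle p\rangle^rZ_I\rangle=i\int_{I\cap(0,t)}\int\big\langle\Phi_x^IJ_\tau\Xi_\tau(x),\,w_z(x)D_xA_s\psi_\tau\big\rangle\,dx\,d\tau.
$$
We apply the Cauchy–Schwarz inequality, then (2.18), (2.13) with $r=0$, and (2.19). Summing over $I$ gives
$$
\sum_I\|Z_I\|_{H^r}\lesssim g\Upsilon e^{vt}\,\underline t^{-\theta_0}\sum_Ie_v(\tau_I)\,|I|^{1-(b+\sigma)/m}.\tag{2.20}
$$
The series converges because $b+\sigma<m$.

*Step 5: closing the estimate.* From $\underline t^{\theta_r}\le\underline\tau^{\theta_r}+\underline s^{\theta_r}$ and $d/m,\ \theta_r\le\theta$, we obtain
$$
\underline t^{\theta_r}\big(\underline\tau^{-\theta_r}\underline s^{-\theta}+\underline\tau^{-d/m}\underline s^{-\theta_r}\big)\lesssim\underline\tau^{-\theta}+\underline s^{-\theta}.
$$
Thus (2.10), (2.15), (2.16) and (2.20) give $M\le C+Cg\,\varepsilon(v)M$, where
$$
\varepsilon(v)=\sup_{t>0}\int_0^te_v(\tau)\big(\underline\tau^{-\theta}+\underline s^{-\theta}\big)d\tau+\sum_Ie_v(\tau_I)\,|I|^{1-(b+\sigma)/m}.
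$$
For a fixed finite $q>1/(1-\theta)$, Hölder's inequality bounds the supremum by $C(\|e_v\|_{L^1}+\|e_v\|_{L^q})$. Hence $\varepsilon(v)$ is finite for every $v>v_0$ and tends to $0$ as $v\to\infty$.

Choose $v$ large, or $g$ small, so that $Cg\,\varepsilon(v)\le\frac12$. Since $M$ is finite, $M\le2C$. Letting $\delta\downarrow0$ and $t_1\uparrow\infty$ proves (2.8). $\square$

*Proof of Theorem 1.1.* We may take $A=A^*$. Apply Proposition 2.3 with $C=A_t$ and $P=\chi_X$, and use (2.8) with some $\mu'\in(\mu,\nu)$. This gives
$$
\begin{aligned}
\|A_t-E_{\chi_X}A_t\|&\lesssim\underline t^{-\theta}e^{vt}\|A\|\sum_{z:\,Q_z\cap X\ne\emptyset}e^{-\mu'\operatorname{dist}(z,Y)}\\
&\lesssim\min(\#X,\#Y)\,\underline t^{-\theta}e^{vt-\mu d_{XY}}\|A\|.
\end{aligned}\tag{2.21}
$$
The operator $E_{\chi_X}A_t$ is an even element of $\mathfrak A_{X^c}$, so it commutes with $B$. This proves (1.2) with $c=v/\mu$.

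If $A$ is a polynomial with test functions $f_j\in C_c^\infty(Y)$, then $D_xA=\sum_jf_j(x)A^{(j)}$ with bounded $A^{(j)}$. By (2.7) with $r'=r$, estimate (2.10) holds with $\underline t^{-\theta_r}$ replaced by a constant $C_A$. We drop this factor from (2.12) as well. Steps 2–4 then hold without the powers of $\underline s$ and $\underline t$, and Step 5 gives $M\le C_A+Cg\,\varepsilon(v)M$. $\square$

## 3. Proof of Propositions 2.1–2.3

### 3.1. Proof of Proposition 2.1

First replace $\mathcal V$ by the bounded operator $\mathcal V_L=\mathcal V\mathbf 1(N\le L)$. Expand $A_t$ in its Dyson series around the free dynamics $\alpha_t$. Move the commutator with $a(f)$ to the right through each term, using (A.2) and the Jacobi identity
$$
[a(f),[\mathcal V_L,C]]=[\mathcal V_L,[a(f),C]]+\big[[a(f),\mathcal V_L],C\big].
$$
Resumming the absolutely convergent series gives (2.2) for the truncated dynamics $\beta^L$.

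Now pair this identity with $\lambda=|\psi\rangle\langle\psi'|$, where $\psi,\psi'$ have bounded particle number. The integrand becomes
$$
\operatorname{Tr}\Big(\big[\beta^L_\tau(\lambda),[a(S_\tau f),\mathcal V_L]\big]A^L_{t-\tau}\Big).
$$
The operator $[a(f),\mathcal V_L]$ is bounded relative to $(1+N)^2$, uniformly in $L$, and equals $[a(f),\mathcal V]$ on $\mathcal F_n$ for $n\le L$. Moreover, $\beta^L_\tau(\lambda)\to\beta_\tau(\lambda)$ in trace norm. By (2.5) and polarization, this convergence persists after multiplication by powers of $N$. So the first factor in the trace converges in trace norm, while $A^L_{t-\tau}\to A_{t-\tau}$ weakly and boundedly. Dominated convergence finishes the proof. $\square$

### 3.2. Proof of Proposition 2.2

As explained in Appendix A, it suffices to prove the bounds along interrupted free evolutions, where (A.3) holds. With $\xi=1$, (A.3) gives $\partial_\tau\langle F_j\rangle\le j\operatorname{Tr}(\gamma_+)\langle F_{j-1}\rangle$. Induction on $j$ proves (2.5).

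Write $u=u_{\lambda,z}$ and take $\xi=|u|^2$. Since $u^{-1}$ has degree one in each coordinate,
$$
k_u:=uku^{-1}=k+\sum_{\emptyset\ne J\subset\{1,\dots,d\}}\lambda^{-|J|}u_J(x)(\partial^Jk)(p).
$$
Here $u_J$ is the product of the factors of $u$ with index in $J$, and $\partial^J=\prod_{j\in J}\partial_j$. We have $k^*\xi+\xi k=\bar u(k_u^*+k_u)u$.

By scaling, multiplication by $\bar u_J$ is bounded in the norm $\|\langle\lambda p\rangle^{m/2}f\|$, uniformly in $\lambda$ and $z$. Since $|J|\le d<m$, condition (AK) gives $\lambda^{-|J|}|\partial^Jk|\lesssim\lambda^{-m}\langle\lambda p\rangle^{m-1}$. So, for any $\epsilon>0$,
$$
\begin{aligned}
|\langle f,(k_u-k)f\rangle|&\le C\lambda^{-m}\|\langle\lambda p\rangle^{m/2}f\|\,\|\langle\lambda p\rangle^{m/2-1}f\|\\
&\le\lambda^{-m}\big(\epsilon\|\langle\lambda p\rangle^{m/2}f\|^2+C_\epsilon\|f\|^2\big).
\end{aligned}
$$
It follows that $k_u^*+k_u\ge2c_0\lambda^{-m}\langle\lambda p\rangle^m-C\lambda^{-m}$ for some $c_0>0$. Consequently, for every $E\ge\lambda^{-m}$,
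$$
k_u^*+k_u\ge c_0\lambda^{-m}\langle\lambda p\rangle^m+E-CE\,\mathbf 1(|p|^m\le CE).
$$
By (2.1), $d\Gamma(\bar u\,\mathbf 1(|p|^m\le CE)\,u)\lesssim\lambda^dE^{d/m}$. Therefore
$$
d\Gamma(k^*\xi+\xi k)\ge c_0\lambda^{-m}\mathcal T+EF_1-G,\tag{3.1}
$$
where $\mathcal T=d\Gamma(\bar u\langle\lambda p\rangle^mu)$ and $G=C\lambda^dE^{1+d/m}$. We take $C$ so large that $G\ge E$ and $G\ge\operatorname{Tr}(\xi\gamma_+)$. This is possible because $\operatorname{Tr}(\xi\gamma_+)\le\pi^d\lambda^d\|\varphi\|^2$.

Insert (3.1) into (A.3) for $j=1,2$. For $j=2$, we fix $x_{i_2}$ and apply (3.1) in the remaining variables. We get
$$
\partial_\tau\langle F_1\rangle\le-c_0\lambda^{-m}\langle\mathcal T\rangle-E\langle F_1\rangle+2G,\qquad
\partial_\tau\langle F_2\rangle\le-2E\langle F_2\rangle+4G\langle F_1\rangle.\tag{3.2}
$$
Let $y=(1+\langle F_1\rangle+\langle F_2\rangle)^{1/2}$. Since $F_1=N_{\lambda,z}$ and $F_1^2\le F_1+F_2$, we have $\langle F_1\rangle\le\langle N_{\lambda,z}^2\rangle^{1/2}\le y$. Then (3.2) implies
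$$
y'\le-\tfrac12Ey+C\lambda^dE^{1+d/m}.
$$
For $\tau\le\lambda^m$ we may choose $E=4/\tau$. This gives $(\tau^2y)'\lesssim\lambda^d\tau^{1-d/m}$, so $y(\tau)\lesssim\lambda^d\tau^{-d/m}$, regardless of the finite value $y(0)$. For $\tau>\lambda^m$, we start the same argument at time $\tau-\lambda^m$. This proves (2.3).

Finally, integrate the first inequality in (3.2), with $E=\lambda^{-m}$, over $[\tau_0,\tau_0+\lambda^m]$. Since $\langle F_1\rangle_{\tau_0}\lesssim1$, this gives (2.4). $\square$

### 3.3. Proof of Proposition 2.3

Let $\pi_s$ be the loss map $\pi_S$ of Appendix A with $S=e^{-sP/2}$, and put $E_P=\pi_{1-P}$. The action of $E_P$ on monomials, together with its normality, shows that $E_PC$ lies in the stated algebra. On each $\mathcal F_n$, we have $\pi_sC\to E_PC$ as $s\to\infty$, and
$$
\partial_s\pi_sC=\mathbf a^*P(\pi_sC)\mathbf a-\tfrac12\{d\Gamma(P),\pi_sC\}=-\operatorname{Re}\big(\mathbf a^*PD\pi_sC\big).
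$$
By (A.1),
$$
PD\pi_sC=e^{-s/2}\sum_z\big(P\chi_{Q_z}w_z^{-1}\langle p\rangle^{-\sigma}\big)\,\pi_s\big(\langle p\rangle^\sigma w_zDC\big).
$$
The map $\pi_s$ is a compression by an isometry which does not act on $x$. So it does not increase the norm of $\langle p\rangle^\sigma w_zDC$. Apply (2.1) to each term and integrate over $s\in(0,\infty)$. $\square$

## 4. Proof of Theorem 1.2

By density and contractivity, it suffices in (a) to treat gauge invariant polynomials $A$ with test functions in $C_c^\infty$.

*Invariance.* Let $P_n$ be finite rank projections increasing to $1$. Apply (2.6) with $P=1-P_n$ to the real and imaginary parts of $A_t$. By (2.8) and dominated convergence, the right side tends to $0$. So $A_t$ is a norm limit of gauge invariant polynomials, and $A_t\in\mathfrak A^0$.

*Convergence.* For $\Lambda\subset\Lambda'$, the generators differ by the bounded map $\mathcal G_{\Lambda'\setminus\Lambda}$ of Appendix A. Duhamel's formula holds for the truncated dynamics and passes to the limit. It gives
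$$
\|A_t^{\Lambda'}-A_t^\Lambda\|\le2\|\varphi\|\int_0^t\int_{\Lambda'\setminus\Lambda}\|[a(\varphi_z),A_s^\Lambda]\|\,dz\,ds.
$$
We have $\|[a(\varphi_z),A_s]\|\le\|w_0^{-1}\varphi\|\,\|w_zDA_s\|_{\mathcal F\to L^2}$. By (2.8), the right side of the display tends to $0$ as $\Lambda\uparrow\mathbb R^d$. Complete positivity and the semigroup law pass to the limit.

*Continuity.* First let $U,V$ be bounded. Then $\partial_\tau\langle A\rangle_\tau=\langle L_0'A+i[\mathcal V,A]\rangle_\tau$, where $L_0'$ generates $\alpha_t$. The operators $L'_0A$ and $[d\Gamma(U),A]$ are bounded, uniformly in $\Lambda$ and in $\|U\|_*\le g$.

The pair interaction contributes finitely many terms of the form
$$
P_1\Big(\int a_y^*\,a(V_yf)\,a_y\,dy\Big)P_2,
$$
and their adjoints. Here $P_1,P_2$ are products of fields, and $\|V_yf\|\le C_fe^{-\nu|y|}$. Anticommute $a_y^*$ to the far left and $a_y$ to the far right. Each contraction replaces one of them by a bounded function of $y$. The expectation is therefore at most $C_A(1+\langle N_{1,0}\rangle_\tau)$ in absolute value.

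By (2.3), $\|A_t-A\|\le C_At^{1-d/m}$ for $t\le1$. This bound survives the limit to general $U,V$ and the limit $\Lambda\uparrow\mathbb R^d$. A stationary state exists by the Markov–Kakutani theorem.

*Relaxation.* If $\inf\gamma>0$, then (AK) gives $v_0<0$ after we decrease $\nu$. For small $g$ we may take $v=v_0/2$ in Proposition 2.5. For $X=\mathbb R^d$, the operator $E_{\chi_X}A_t$ is a scalar. So (2.21) shows that the values of any two states on $\beta_t^\infty(A)$ differ by at most $C\,\#Ye^{vt}\|A\|$ for $t\ge1$. Taking one of the states to be $\varrho_\infty$ proves (b). $\square$

## 5. Proof of Theorem 1.3

We build a chain of particle clouds, each much faster than the preceding one. A cloud lives for a very short time, during which it exerts a large force on its slower neighbour. This pushes the neighbour to momenta at which it is lost before it can act. The fate of a particle at one end then depends on the parity of the length of the chain.

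We may assume $\delta\le\min(1,m/2)$, so that $|\nabla k|\lesssim\langle p\rangle^{m-\delta}$. Write $V(x)=\int\tilde V(q)e^{iq\cdot x}dq$. We identify unit vectors with pure states. A *Slater state* will mean a vector $\Psi=a^*(f_1)\cdots a^*(f_n)\Omega$ with orthonormal $f_i\in C_c^\infty$.

Along the evolution of a Slater state, the particle number stays bounded and all momentum moments stay finite. Indeed, the free evolution only removes particles from the momentum distribution, and $\mathcal V$ is bounded on every Sobolev space over $\mathbb R^{dn}$. This justifies the differentiations below.

We use two simple facts. First, for $\Psi$ as above,
$$
1-|\Psi\rangle\langle\Psi|\le(N-n)+2\sum_{i=1}^n\big(1-a^*(f_i)a(f_i)\big).\tag{5.1}
$$
Second, if $\tau_j\to0$ and $\beta_{\tau_j}(\rho_j)\to\rho$ in trace norm, then $\beta_t(\rho_j)\to\beta_t(\rho)$ for each $t>0$.

**Lemma 5.1.** *Let $\Psi'$ be a Slater state with orbitals $f_1,\dots,f_{n'}$, and let $\Psi$ be formed from the first $n$ of them. Let $W\in C_c^\infty$ be real. Suppose that $W=0$ on $\operatorname{supp}f_i$ for $i\le n$, and that $\nabla W\ne0$ on $\operatorname{supp}f_i$ for $i>n$. Then, for each $t>0$,*
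$$
\beta_t\big(e^{-i\vartheta d\Gamma(W)}\Psi'\big)\to\beta_t(\Psi)\qquad\text{in trace norm as }\vartheta\to\infty.
$$

*Proof.* For $V=0$, the one-particle density matrix at time $s$ is $\sum_i|S_se^{-i\vartheta W}f_i\rangle\langle S_se^{-i\vartheta W}f_i|$. For $i>n$, non-stationary phase gives $e^{-i\vartheta W}f_i\rightharpoonup0$. Since $S_s\chi_{\operatorname{supp}f_i}$ is compact, $S_se^{-i\vartheta W}f_i\to0$ for each $s>0$. By (5.1),
$$
\lim_{s\downarrow0}\limsup_{\vartheta\to\infty}\big\|\beta_s(e^{-i\vartheta d\Gamma(W)}\Psi')-\Psi\big\|_1=0.
$$
The interaction changes the state at time $s$ by $O(s)$, uniformly in $\vartheta$. The claim follows from the second fact above. $\square$

**Lemma 5.2.** *Let $\chi\in C_c^\infty$ satisfy $\sum_{j\in\mathbb Z^d}|\chi(x-hj)|^2=h^{-d}$ for some $h>0$, and put $W=V*|\chi|^2$. Let $\Psi$ be a Slater state whose orbitals vanish on $\operatorname{supp}\chi$, and let $\vartheta>0$. There are Slater states $\Psi_K$, obtained from $\Psi$ by adding an even number of orbitals supported in $\operatorname{supp}\chi$, such that, for each $t>0$,*
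$$
\beta_t(\Psi_K)\to\beta_t\big(e^{-i\vartheta d\Gamma(W)}\Psi\big)\qquad\text{in trace norm as }K\to\infty.
$$

*Proof.* The functions $\chi_l=e^{il\cdot x}\chi$, $l\in\frac{2\pi}h\mathbb Z^d$, are orthonormal. Because $m\le d$, there is a constant $L$ such that $\sum_{K\le|l|\le LK}\gamma(l)^{-1}>\vartheta$ for all large $K$. Each term is comparable to $K^{-m}$. So we can choose a subset $\mathcal P_K$ of these lattice points, of even cardinality $O(K^m)$, with
$$
\sum_{l\in\mathcal P_K}\gamma(l)^{-1}\to\vartheta.
$$
Form $\Psi_K$ by adding the $\chi_l$, $l\in\mathcal P_K$, to the orbitals $f_1,\dots,f_n$ of $\Psi$. Put
$$
\rho_\tau=\beta_\tau(\Psi_K),\qquad\tau_K=K^{-m}\log^2K,\qquad\mathsf n(\tau)=\sum_{l\in\mathcal P_K}e^{-\tau\gamma(l)}.
$$
At all times $N\le CK^m$. Also $\int_0^{\tau_K}\mathsf n(\tau)\,d\tau\to\vartheta$.

*Step 1: the cloud disappears.* We show that $\langle N\rangle_{\tau_K}\le n+o(1)$. Let
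$$
u(p)=\big(1+K^{-1/2}(|p|-K/2)_+\big)^{-4d}.
$$
Then $|u(p+q)-u(p)|\lesssim K^{-1/2}\langle q\rangle^{2d}\,(u(p)u(p+q))^{1/2}$. Expanding $V$ in plane waves, we obtain
$$
\pm i[\mathcal V,d\Gamma(u)]\le CK^{m-1/2}d\Gamma(u)\qquad\text{on }\{N\le CK^m\}.
$$
For any bounded function $F$ of $p$,
$$
\partial_\tau\langle d\Gamma(F)\rangle=-\langle d\Gamma(\gamma F)\rangle+\langle i[\mathcal V,d\Gamma(F)]\rangle.
$$
Each cloud orbital has $\langle\chi_l,u\chi_l\rangle\lesssim K^{-2d}$, so $\langle d\Gamma(u)\rangle_0\le n+o(1)$. By Gronwall's inequality, the same bound holds up to time $\tau_K$. On the support of $1-u$ we have $\gamma\ge c_1K^m$, with $c_1>0$. Hence
$$
\partial_\tau\langle d\Gamma(1-u)\rangle\le-c_1K^m\langle d\Gamma(1-u)\rangle+CK^{m-1/2}.
$$
It follows that $\langle d\Gamma(1-u)\rangle_{\tau_K}\lesssim K^me^{-c_1\log^2K}+K^{-1/2}\to0$.

*Step 2: the density of the cloud is nearly deterministic.* Let $c_q=\langle\chi,e^{-iq\cdot x}\chi\rangle$. We claim that, for $\tau\le\tau_K$,
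$$
\big\|\big(d\Gamma(e^{-iq\cdot x})-\mathsf n(\tau)c_q\big)\rho_\tau^{1/2}\big\|_2\lesssim\langle q\rangle^{m+1}K^{m-\delta}\log^3K.\tag{5.2}
$$
For $0\le s\le\tau$, set
$$
b_s=e^{-iq\cdot x}e^{-(\tau-s)\gamma(p)},\qquad Z_s=d\Gamma(b_s)-\mathsf n(\tau)c_q,\qquad y(s)^2=\langle Z_s^*Z_s\rangle_s.
$$
The left side of (5.2) is $y(\tau)$. The Lindblad form of the generator gives
$$
(y^2)'=2\operatorname{Re}\big\langle Z_s^*\big(d\Gamma(\partial_sb_s-k^*b_s-b_sk)+i[\mathcal V,d\Gamma(b_s)]\big)\big\rangle_s+\langle d\Gamma(b_s^*\gamma b_s)\rangle_s.
$$
We estimate the three terms. First,
$$
\partial_sb_s-k^*b_s-b_sk=e^{-iq\cdot x}\big(\overline{k(p)}-\overline{k(p-q)}\big)e^{-(\tau-s)\gamma(p)},
$$
which has norm $\lesssim\langle q\rangle^{m+1}(\tau-s)^{-1+\delta/m}$. Second, the function $e^{-\tau'\gamma}$ has Lipschitz constant $\lesssim\tau'^{\,\delta/m}$, so $\|[\mathcal V,d\Gamma(b_s)]\|\lesssim K^{2m}\tau^{\delta/m}$ on $\{N\le CK^m\}$. Third, $b_s^*\gamma b_s\lesssim\langle q\rangle^m\gamma$, and $\int_0^\tau\langle d\Gamma(\gamma)\rangle_sds\le\langle N\rangle_0\lesssim K^m$. Integrating the differential inequality, we get
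$$
y(\tau)\lesssim y(0)+\langle q\rangle^{m+1}\big(K^m\tau^{\delta/m}+K^{2m}\tau^{1+\delta/m}+K^{m/2}\big).
$$

In a Slater state, the variance of $d\Gamma(b_0)$ is at most $\|b_0\|^2$ times the particle number. By the Lipschitz bound,
$$
\langle\chi_l,b_0\chi_l\rangle=e^{-\tau\gamma(l)}c_q+O(\tau^{\delta/m}).
$$
Thus $y(0)\lesssim K^{m/2}+K^m\tau^{\delta/m}$, and (5.2) follows.

*Step 3: the old orbitals stay occupied.* Let $f$ be one of the $f_i$, and put $f^\tau=\exp\big(-iW\int_0^\tau\mathsf n\big)f$. The norms $\|k^*f^\tau\|$ are bounded uniformly in $K$ and $\tau$. Hence
$$
\big|\partial_\tau\langle a^*(f^\tau)a(f^\tau)\rangle_\tau\big|\le C+2\big\|\big([a(f^\tau),\mathcal V]-\mathsf n(\tau)a(Wf^\tau)\big)\rho_\tau^{1/2}\big\|_2.
$$
The operator in parentheses equals
$$
\int\tilde V(q)\big(d\Gamma(e^{-iq\cdot x})-\mathsf n(\tau)c_q\big)\,a(e^{-iq\cdot x}f^\tau)\,dq.
$$
The two operator factors have a commutator of norm at most $1$. We exchange them and apply (5.2). The total change of the occupation number up to time $\tau_K$ is then $O(\tau_K+K^{-\delta}\log^5K)$, which tends to $0$.

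The functions $f_i^{\tau_K}$ are orthonormal and converge to $e^{-i\vartheta W}f_i$. By Steps 1 and 3 and by (5.1), $\rho_{\tau_K}\to e^{-i\vartheta d\Gamma(W)}\Psi$. Since $\tau_K\to0$, the lemma follows. $\square$

*Proof of Theorem 1.3.* Let $R_0=\max\{|x|:x\in\operatorname{supp}V\}$. There is a point $e$ with $|e|>2R_0/3$ and $\nabla V(e)\ne0$. Let $Y_j$, $j\ge0$, be disjoint open balls with centres $je$ and a common radius. We take the radius so small that, for $y\in Y_j$:

- $V(y-x)=0$ when $x\in Y_i$ with $i\le j-2$;
- $\nabla V(e)\cdot\nabla V(y-x)>0$ when $x\in Y_{j-1}$.

Choose $\chi^{(j)}\in C_c^\infty(Y_j)$ as in Lemma 5.2, which is possible for small $h$. Then $W_j=V*|\chi^{(j)}|^2$ vanishes on $Y_0,\dots,Y_{j-2}$ and has no critical point in $Y_{j-1}$.

Put $Y=Y_0$. Fix $t>0$, $\epsilon>0$ and a unit vector $f\in C_c^\infty(Y)$. Let $\Psi^{-1}=\Omega$ and $\Psi^0=a^*(f)\Omega$. We construct $\Psi^j$ from $\Psi^{j-1}$ by adding an even number of orbitals in $Y_j$. By Lemma 5.1, we first choose $\vartheta$ so that
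$$
\big\|\beta_t(e^{-i\vartheta d\Gamma(W_j)}\Psi^{j-1})-\beta_t(\Psi^{j-2})\big\|_1\le2^{-j-1}\epsilon.
$$
By Lemma 5.2, we then choose the new orbitals so that
$$
\|\beta_t(\Psi^j)-\beta_t(\Psi^{j-2})\|_1\le2^{-j}\epsilon.
$$
The expectation of $A_t$ equals $\|\chi_YS_tf\|^2$ in $\Psi^0$ and $0$ in $\Psi^{-1}$. So, for every $j\ge1$, its expectations in $\Psi^j$ and $\Psi^{j-1}$ differ by at least $\|\chi_YS_tf\|^2-\epsilon$.

Finally, $\Psi^j=B\Psi^{j-1}$, where $B$ is the product of the unitaries $a^*(f')+a(f')$ over the new orbitals $f'$. This $B$ is an even unitary in $\mathfrak A_{Y_j}$. Hence $\|[A_t,B]\|\ge\|\chi_YS_tf\|^2-\epsilon$. Since $j$, $\epsilon$ and $f$ are arbitrary, the theorem follows. $\square$

## Appendix A. On existence theory for (1.1)

**The free dynamics.** For a contraction $S$ on $\mathfrak h$, define the isometry $\iota f=Sf\oplus(1-S^*S)^{1/2}f$. Identify the Fock space over $\mathfrak h\oplus\mathfrak h$ with $\mathcal F\otimes\mathcal F$, so that $a(f\oplus0)=a(f)\otimes1$. The *loss map*
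$$
\pi_S(C)=\Gamma(\iota)^*(C\otimes1)\Gamma(\iota)
$$
is normal, unital and completely positive. In a normal ordered monomial, it replaces each test function $f$ by $S^*f$.

Let $\partial_f$ and $\partial_f^*$ be the graded commutators with $a(f)$ and $a^*(f)$. These are commutators on even operators and anticommutators on odd ones. Checking on monomials and using normality, we find
$$
\partial_f\pi_S=\pi_S\partial_{Sf}.\tag{A.1}
$$

For $\mathcal V=0$ and $\varphi=0$, the Heisenberg dynamics is $\pi_{S_t}$. A direct computation shows that replacing the jump operator $(-1)^Na(f)$ by $(-1)^Na^*(f)$ adds $\partial_f^*\partial_f$ to the generator. So the free dynamics $\alpha_t$ is the perturbation of $\pi_{S_t}$ by the bounded normal map
$$
\mathcal G_\Lambda=\int_\Lambda\partial_{\varphi_z}^*\partial_{\varphi_z}\,dz.
$$
The graded commutators anticommute with each other, so $\mathcal G_\Lambda$ commutes with $\partial_f$. Hence
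$$
\partial_f\alpha_t=\alpha_t\partial_{S_tf}.\tag{A.2}
$$

On a normal ordered monomial, $\alpha_t$ sums over all sets of Wick contractions and applies $S_t^*$ to the remaining test functions. A pair $a^*(f),a(f')$ contracts to $\langle f',K_tf\rangle$, where $K_t=\int_0^tS_s\gamma_+S_s^*\,ds$. Quasi-free maps of this form are completely positive on the CAR algebra when $0\le K_t\le1-S_tS_t^*$ [E]. This condition holds because $0\le\gamma_+\le\gamma$. By normality, $\alpha_t$ is completely positive on $\mathcal B(\mathcal F)$.

**A balance inequality.** Let $0\le\xi\le1$ be smooth with bounded derivatives. Put $F_0=1$ and $F_j=\sum'\xi(x_{i_1})\cdots\xi(x_{i_j})$, where the sum is over distinct indices. Then
$$
\partial_f^*\partial_fF_j=j\langle f,\xi f\rangle F_{j-1}-j(j-1)a^*(\xi f)F_{j-2}a(\xi f)\le j\langle f,\xi f\rangle F_{j-1}.
$$
Consider the free evolution of a state in which all moments of $N$ are finite. By the contraction formula, $\langle F_j\rangle_\tau$ is continuous. It is differentiable for $\tau>0$, because $kS_\tau$ is bounded under (AK). It satisfies
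$$
\partial_\tau\langle F_j\rangle\le-j\Big\langle{\sum}'(k^*\xi+\xi k)_{i_1}\,\xi(x_{i_2})\cdots\xi(x_{i_j})\Big\rangle+j\operatorname{Tr}(\xi\gamma_+)\langle F_{j-1}\rangle.\tag{A.3}
$$

An *interrupted free evolution* is one in which, at finitely many times, the state is conjugated by a unitary function of the particle positions. These unitaries commute with $F_j$. So $\langle F_j\rangle_\tau$ remains continuous, and (A.3) holds between the interruptions.

The bounds (2.3)–(2.5) are upper bounds on expectations of positive operators, or on time integrals of such expectations. By lower semicontinuity and Fatou's lemma, they pass to trace norm limits of interrupted evolutions, and to arbitrary initial states. The same holds for the following consequence of (A.3) with $\xi=1$, for initial states with at most $n$ particles:
$$
\int_0^t\langle N^jd\Gamma(\langle p\rangle^m)\rangle_\tau\,d\tau\le C(j,n,t,\Lambda).\tag{A.4}
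$$

**The interacting dynamics.** Let $V^\epsilon=(1-\chi(\cdot/\epsilon))V$, with the cutoff $\chi$ of Section 2. Let $U^\epsilon$ be $U$ truncated at $\pm1/\epsilon$. These bounded potentials satisfy (V) with $Cg$ in place of $g$, and they converge to $V$ and $U$ in $\|\cdot\|_*$.

Let $\mathcal V^\epsilon_L$ be the corresponding interaction multiplied by $\mathbf 1(N\le L)$. It is a bounded perturbation of the free generator. By Trotter's formula, the resulting evolution is a trace norm limit of interrupted free evolutions. It is therefore completely positive and trace preserving, and it obeys the bounds above.

For two such interactions $\mathcal V_1,\mathcal V_2$, Duhamel's formula gives
$$
\|\beta_t^{(1)}\rho-\beta_t^{(2)}\rho\|_1\le2\int_0^t\langle(\mathcal V_1-\mathcal V_2)^2\rangle_\tau^{1/2}d\tau,
$$
where the expectation is taken in $\beta_\tau^{(1)}\rho$. By (2.14), with $m/2$ in place of $\sigma$, any potentials $U,V$ satisfy
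$$
\mathcal V^2\lesssim(\|U\|_*+\|V\|_*)^2N^3d\Gamma(\langle p\rangle^m).
$$
We combine this with (A.4) and with $\mathbf 1(N>L)\le N/L$. It follows that the evolutions converge in trace norm as $\epsilon\downarrow0$ and $L\uparrow\infty$, in any order and locally uniformly in $t$. This holds first for states of bounded particle number, and then for all states by density. The limit is the semigroup $\beta_t$. The same estimate shows that it does not depend on the choice of bounded approximations converging in $\|\cdot\|_*$.

In the setting of Theorem 1.3 no limit is needed: the particle number cannot increase, and $\mathcal V$ is bounded on each $\mathcal F_n$.

## References

[BD] S. Bachmann, G. De Nittis, *Lieb–Robinson bounds in the continuum via localized frames*, arXiv:2406.15670.

[BDPP] L. Bertini, A. De Sole, G. Posta, C. Presilla, *Perturbative criteria for the ergodicity of interacting dissipative quantum lattice systems*, arXiv:2402.15488.

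[BFL] S. Breteaux, J. Faupin, M. Lemm, D. H. Ou Yang, I. M. Sigal, J. Zhang, *Light cones for open quantum systems in the continuum*, Rev. Math. Phys. 36 (2024).

[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.

[CM] E. A. Carlen, J. Maas, *Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance*, J. Funct. Anal. 273 (2017); arXiv:1609.01254.

[E] D. E. Evans, *Completely positive quasi-free maps on the CAR algebra*, Commun. Math. Phys. 70 (1979), 53–68.

[GNRS] M. Gebert, B. Nachtergaele, J. Reschke, R. Sims, *Lieb–Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\mathbb R^d$*, Ann. Henri Poincaré 21 (2020); arXiv:1912.12552.

[HLS] B. Hinrichs, M. Lemm, O. Siebert, *On Lieb–Robinson bounds for a class of continuum fermions*, arXiv:2310.17736.

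[LLS] M. Lemm, H. Lu, H. P. Singh, *Lieb–Robinson bound for one-dimensional continuum fermions*, arXiv:2611.11655.

[LM] M. Lemm, T. Möbus, *Dissipation-enabled operator-norm locality bounds for Bose–Hubbard Hamiltonians*, arXiv:2610.01669.

[LR] E. H. Lieb, D. W. Robinson, *The finite group velocity of quantum spin systems*, Commun. Math. Phys. 28 (1972), 251–257.

[NT] H. Narnhofer, W. Thirring, *Quantum field theories with Galilei-invariant interactions*, Phys. Rev. Lett. 64 (1990), 1863.

[NVZ] B. Nachtergaele, A. Vershynina, V. A. Zagrebnov, *Lieb–Robinson bounds and existence of the thermodynamic limit for a class of irreversible quantum dynamics*, arXiv:1103.1122.

[P] D. Poulin, *Lieb–Robinson bound and locality for general Markovian quantum dynamics*, Phys. Rev. Lett. 104 (2010), 190401.

[Si] O. Siebert, *Discontinuity of continuum fermion dynamics*, arXiv:2609.34402.

[SW] I. M. Sigal, X. Wu, *On light cone bounds for Markov quantum open systems*, Lett. Math. Phys. (2026).
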